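\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Betti bounds of polynomials below the top degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $i$th Betti number of the general fibre of a polynomial $f:\bC^n\to\bC$ of degree $d$ is at most $(d-1)^{i+1}$ for $i\ge1$. For $1\le i\le n-2$ and arbitrary singularities, we prove that either $f$ depends on only $i+1$ linear forms, or this number misses the maximum by a fixed proportion as $d$ grows. The reason is an asymptotically sharp bound of Castelnuovo type for the Hodge numbers $h^{i,0}$ of any projective variety, in terms of the subvarieties which cover it. The proof applies the Hodge--Riemann relations on a divisor of high multiplicity along a diagonal.
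\end{abstract}

\maketitle

\section{Introduction and results}\label{s:intro}

Let $G$ be the general fibre of a polynomial $f:\bC^n\to\bC$ of degree $d\ge2$, and put $b_i(f):=b_i(G)$. For $i\ge1$ one has $b_i(f)\le(d-1)^{i+1}$, and we call
\[ \Delta_i(f):=(d-1)^{i+1}-b_i(f) \]
the \emph{$i$th Betti defect}. Siersma and Tib\u ar \cite{ST} asked which polynomials have a small top defect $\Delta_{n-1}(f)$, and described their singularities in the range $\Delta_{n-1}(f)<2d-2$.

We treat the same question for the Betti numbers below the top one. These can be non-zero only in the presence of non-isolated singularities, possibly at infinity. Maxim and Messina \cite{MM1,MM2} bound the first possibly non-zero one by transversal Milnor numbers; see \cite{MPT} for projective hypersurfaces. Such local bounds do not identify the polynomials for which a Betti number is large. We show that these polynomials are globally rigid, over a range of defects of order $d^{i+1}$.

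Throughout, $C$ denotes positive constants depending only on $i$ (or on $m$), and $c:=1/(4i+5)$.

\begin{theorem}\label{t:gap}
Let $f:\bC^n\to\bC$ have degree $d\ge2$ and let $1\le i\le n-2$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $f=g(l_1,\dots,l_{i+1})$ for independent linear forms $l_1,\dots,l_{i+1}$, and $\Delta_i(f)$ is the top Betti defect of $g$;
\item[(b)] $\displaystyle \Delta_i(f)\ge \frac{d^{i+1}}{(i+1)!}-C\,d^{i+1-c}$.
\end{enumerate}
\end{theorem}

For large $d$, the classification by any Betti number close to its maximum is thus reduced to the one begun in \cite{ST}. The bound does not depend on $n$.

Theorem \ref{t:gap} comes from a result on arbitrary projective varieties. For an irreducible $X\subset\bP^N$, let $h^{i,0}(X)$ be the dimension of the space of holomorphic $i$-forms on a resolution $\tX$. Let $\delta_i(X)$ be the least $\delta$ such that the irreducible subvarieties of $X$ of codimension $i$ and degree $\delta$ have dense union.

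\begin{theorem}\label{t:cast}
Let $X\subset\bP^N$ be irreducible of degree $d$ and let $0<i<\dim X$. Then
\[ h^{i,0}(X)\le \frac{1}{\delta_i(X)}\cdot\frac{d^{i+1}}{(i+1)!}+C\,d^{i+1-c}. \]
The leading term is optimal for every $i$, every $\dim X$ and every fixed value of $\delta_i(X)$.
\end{theorem}

\begin{corollary}\label{c:delta}
Let $1\le i\le n-2$, assume that $G$ is irreducible, and put $\delta:=\delta_i(\overline G)$. Then
\[ \Delta_i(f)\ge \Big(1-\frac1\delta\Big)\frac{2\,d^{i+1}}{(i+1)!}-C\,d^{i+1-c}. \]
In particular $b_1(f)\le d^2/\delta+C\,d^{17/9}$.
\end{corollary}

For forms of top degree, the sharp bounds are due to Castelnuovo and Harris \cite{Ha}. For surfaces, Xiao \cite{Xi} proved that $h^{1,0}\le(g+1)/2$ in the presence of a non-isotrivial linear pencil of genus $g$. Applied to plane sections, this gives the factor $1/2$ which appears in Theorem \ref{t:gap} for $i=1$. Theorem \ref{t:cast} gives the factor $1/\delta$, in all dimensions.

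The main difficulty lies in the varieties which are not covered by curves of small degree. Let $\bT^i(X)$ be the smallest rational Hodge substructure of $H^i(\tX,\bQ)$ whose complexification contains $H^{i,0}$. This is the \emph{transcendental part} of the cohomology. The following inequality is of independent interest.

\begin{theorem}\label{t:sesh}
Let $X\subset\bP^N$ be irreducible, of dimension $m\ge2$ and degree $d$. If the Seshadri constant of $\cO_X(1)$ is at least $\varepsilon>0$ at very general points, then
\[ \dim\bT^{m-1}(X)\le C\,d^m/\varepsilon . \]
\end{theorem}

As in Weil's proof of the Castelnuovo--Severi inequality, we pair a K\"unneth component of the diagonal with the diagonal itself. We do so inside a divisor of high multiplicity along the diagonal, and this multiplicity produces the factor $1/\varepsilon$. The divisor is constructed in \S\ref{s:div} by a count of Siegel type and by differentiation in the parameter direction, a device due to Ein, K\"uchle and Lazarsfeld \cite{EKL}. A related use of Seshadri constants and of jets along the diagonal, to compare pairings of a tensor of primitive classes, appears in Xu's preprint \cite{Xu} on varieties with numerically trivial canonical class.

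Our method does not control the cohomology outside the transcendental part. For this reason we do not know the best constant in Theorem \ref{t:gap}(b) when $i\ge2$. The next example proves the sharpness statements that we do make.

\begin{example}\label{ex}
Fix $\delta$ and $n\ge i+2$, and let $d$ be a large multiple of $\delta$. Let $g$ be a general polynomial of degree $d$ for the weights $(1,\dots,1,\delta)$ on $\bC^{i+1}$, and let $q(x_{i+1},\dots,x_n)$ be general of degree $\delta$. Put $f=g(x_1,\dots,x_i,q)$ and $X=\overline G$. Then $X$ maps rationally onto a smooth hypersurface $B\subset\bP(1,\dots,1,\delta)$ with $K_B=\cO(d-\delta-i-1)$, and the fibres have degree $\delta$. Hence
\[ h^{i,0}(X)\ge p_g(B)\sim d^{i+1}/((i+1)!\,\delta). \]
A curve of a covering family of $B$ has canonical degree at most twice its genus. So, for large $d$, a subvariety of bounded degree through a very general point of $X$ lies in a fibre, and $\delta_i(X)=\delta$. This proves the last assertion of Theorem \ref{t:cast}. For $i=1$ we get $b_1(f)\sim d^2/\delta$, so Corollary \ref{c:delta} and, taking $\delta=2$, Theorem \ref{t:gap}(b) are asymptotically sharp in that case.
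\end{example}

\section{Preliminaries on general fibres}\label{s:prel}

A generic projection maps a variety $X$ of dimension $m$ birationally onto a hypersurface in $\bP^{m+1}$. It preserves the hyperplane class and all the invariants of $X$ introduced above, so we work with hypersurfaces whenever convenient. We write $\pi:\tX\to X$ for a resolution which is an isomorphism over $X_{\rm reg}$, and $H:=\pi^*\cO(1)$. For a hypersurface of degree $d$, the trace map gives an inclusion
\begin{equation}\label{eq:adj}
H^0(\tX,K_{\tX}+aH)\subset H^0(X,\cO(d-m-2+a)).
\end{equation}

If $D$ is an effective $i$-cycle on $\tX$, then $\eta\mapsto\int_D\eta\wedge\bar\eta$ is, up to a constant, a semi-definite Hermitian form on $H^{i,0}(\tX)$. Its kernel consists of the forms which vanish on $D$, and \emph{this kernel depends only on the homology class of $D$}. In particular, restriction to a general linear section of dimension $\ge i$ is injective on $H^{i,0}(\tX)$.

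\begin{proposition}\label{p:defect}
Let $1\le i\le n-2$ and $m=i+1$. Then $\Delta_i(f)\ge0$. If $G$ is irreducible, then
\[ \Delta_i(f)\ge 2\Big(\frac{d^m}{m!}-h^{i,0}(\overline G)\Big)-C\,d^{m-1}. \]
\end{proposition}

\begin{proof}
Let $G'=\{F=0\}\subset\bC^m$ be the section of $G$ by a general affine subspace of dimension $m$. By the Lefschetz theorem \cite[II.1.2]{GM}, the morphism of mixed Hodge structures $H^i(G)\to H^i(G')$ is injective.

For small $\tau\ne0$, the hypersurface $G_\tau=\{F+\tau(x_1^d+\dots+x_m^d-1)=0\}$ has smooth closure, transverse to the hyperplane at infinity. We use the semicontinuity of \cite{MM2}:
\[ \dim\Gr_F^pH^i(G')\le\dim\Gr_F^pH^i(G_\tau). \]
It holds because Artin's vanishing theorem makes the specialisation map from $H^i_c(G')$ to the limit of $H^i_c(G_\tau)$ injective, and this map is a morphism of mixed Hodge structures \cite{Sa}. Now $b_i(G_\tau)=(d-1)^m$, and the pieces $p=0$ and $p=i$ have dimensions $\binom{d-1}{m}$ and $\binom dm$. Therefore
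\begin{equation}\label{eq:mid}
\sum_{0<p<i}\dim\Gr^p_FH^i(G)\le(d-1)^m-\binom{d-1}m-\binom dm .
\end{equation}

By \cite{De}, both $\Gr_F^0H^i(G)$ and $F^i\cap W_iH^i(G)$ have dimension $h^{i,0}(\overline G)$. By strictness, $F^i(H^i(G)/W_i)$ embeds into $F^i(H^i(G')/W_i)$. On a log resolution of $\overline{G'}$, the latter space is the quotient of the logarithmic top forms by the holomorphic ones. Its dimension is at most $h^0(K+H)-h^0(K)$. This is at most the geometric genus of a general hyperplane section, hence at most $d^i$. Adding these terms to (\ref{eq:mid}) gives the claim.
\end{proof}

\begin{lemma}\label{l:slice}
If $f$ is not a polynomial in $m$ linear forms, then its restriction to a general affine subspace of dimension $m+1$ is invariant under no non-zero translation.
\end{lemma}

\begin{proof}
Let $e(f)$ be the least number of linear forms on which $f$ depends. It suffices to show that $e(f_{|L})=\min(e(f),n-1)$ for a general affine hyperplane $L$. This is clear if $e(f)<n$. If $e(f)=n$, all the derivatives $\partial_vf$, $[v]\in\bP^{n-1}$, are non-zero, and each vanishes on finitely many hyperplanes. Affine hyperplanes depend on $n$ parameters, so no $\partial_vf$ vanishes on a general one.
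\end{proof}

\section{Hypersurfaces covered by curves of small degree}\label{s:curves}

From now on $m\ge2$ and $s:=m-1$.

\begin{proposition}\label{p:curves}
Let $X\subset\bP^{m+1}$ be an irreducible hypersurface of degree $d$, covered by a family of irreducible curves of degree $\delta\le d$. There is an effective $s$-cycle $D$ on $\tX$ such that $U:=\{\eta\in H^{s,0}(\tX)\mid\eta_{|D}=0\}$ has the following properties.
\begin{enumerate}
\item[(a)] Its codimension is at most $C\delta^4d^{m-1}$.
\item[(b)] Any two non-zero forms of $U$ differ by a rational function, and these ratios are constant along the curves.
\item[(c)] $\dim U\le d^m/(m!\,\delta)+Cd^{m-1}$. If the ratios generate a field of transcendence degree $<s$, then $\dim U\le Cd^{m-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We replace the family by a covering subfamily with $s$ parameters. After resolution, it is given by morphisms of projective manifolds $\varphi:\cC\to S$ and $\nu:\cC\to\tX$. Here $\nu$ is generically finite, and the general fibre of $\varphi$ is the normalisation of a curve of the family. Its genus $g$ satisfies $2g-2<\delta^2$. Let $\cC^\circ$ be a dense open set, lying in the union of these general fibres, on which $\pi\nu$ is \'etale with values in the smooth affine part of $X$.

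Let $\Lambda=\{\ell_1=\ell_2=0\}$ be a general affine subspace of codimension $2$, and let $Z_\Lambda$ be its preimage in $\cC^\circ$. At a general pair $(z,\Lambda)$ with $z\in Z_\Lambda$, the space $T_zZ_\Lambda$ is a general subspace of codimension $2$ in $T_z\cC$. So the fibres of $\varphi$ which meet $Z_\Lambda$ sweep out a divisor $D_\Lambda$. Put $D:=\nu_*D_\Lambda$.

(a) By (\ref{eq:adj}), each of the forms $\eta\wedge dx_a$, $1\le a\le m+1$, is represented by a polynomial of degree $\le d-m$. Requiring these polynomials to lie in the ideal $(\ell_1,\ell_2)^{\delta^2}$ imposes at most $C\delta^4d^{m-1}$ linear conditions on $\eta$. Under these conditions $\nu^*\eta$ vanishes to order $\delta^2$ at the points of $Z_\Lambda$.

Contracting $\nu^*\eta$ with lifts of $s-1$ tangent vectors of $S$ gives a holomorphic $1$-form on a fibre of $\varphi$. If the fibre meets $Z_\Lambda$, this $1$-form has a zero of order $>2g-2$, hence it vanishes. Thus $\eta\in U$.

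(b) The divisors $D_\Lambda$ are homologous for general $\Lambda$, so $\nu^*\eta$ vanishes on all of them if $\eta\in U$. It follows that $\nu^*\eta$ vanishes on every hyperplane of $T_z\cC$ containing the direction of the fibre. Equivalently, $\eta$ is annihilated by contraction with the tangent vectors of the curves. In dimension $s+1$, such $s$-forms are proportional. If $\eta=\rho\,\eta_0$, then $d\rho\wedge\eta_0=0$ because both forms are closed. So $\rho$ is constant along the curves.

(c) Let $Y$ be a general hyperplane section of $X$. By \S\ref{s:prel}, $U$ embeds into $H^0(Y,\cO(d-m-1))$. Let $\mathbb K\subset\bC(Y)$ be the field generated by the ratios, and let $\ell$ be a general affine linear function. A general curve of the family meets $Y$ in $\delta$ distinct points, which avoid any given proper closed subset of $Y$. Each function of $\mathbb K$ takes a single value at these points, while $\ell$ takes $\delta$ values. Hence $1,\ell,\dots,\ell^{\delta-1}$ are linearly independent over $\mathbb K$, and the sum $U+\ell U+\dots+\ell^{\delta-1}U$ is direct. This gives
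\[ \delta\dim U\le\binom{d+\delta-2}{m}\le\frac{d^m}{m!}+C\delta d^{m-1}. \]
If the transcendence degree is $<s$, then $\ell$ is transcendental over $\mathbb K$, and the same inequality holds with $d$ in place of $\delta$.
\end{proof}

This gives no gain when $\delta=1$. For fibres of polynomials we can treat that case too.

\begin{proposition}\label{p:lines}
Let $f:\bC^{m+1}\to\bC$ have degree $d$ and be invariant under no non-zero translation. Assume that the closure $X_t$ of its general fibre is irreducible and covered by lines. Then
\[ h^{s,0}(X_t)\le\frac{d^m}{2\,m!}+Cd^{m-1}. \]
\end{proposition}

\begin{proof}
We may assume $h^{s,0}(X_t)>0$. Since $\bP^1$ has no holomorphic $1$-forms, a holomorphic $s$-form is annihilated by the tangent vectors of any covering family of lines. So a general point of $\bC^{m+1}$ lies on exactly one line on which $f$ is constant. The variety $S$ of these lines is birational to a general hyperplane.

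Choose a smooth projective model of $S$ on which $f$ is a morphism to $\bP^1$, with general fibre $S_t$. Since $X_t$ is birational to $S_t\times\bP^1$ and $S$ is rational,
\[ h^{s,0}(X_t)=p_g(S_t)=h^0(S,K_S+S_t). \]
The sections of $K_S+S_t$ pull back to $m$-forms on $\bP^{m+1}$ with at most a simple pole along $X_t$. Their numerators have coefficients of degree $\le d$. Keeping one non-zero coefficient, we get a space $U$ of polynomials of degree $\le d$, of dimension $h^{s,0}(X_t)$, whose ratios are constant along the lines.

Take general affine coordinates $(z,u_1,\dots,u_m)$, and let $\xi=\partial_z+\sum a_l\partial_{u_l}$ be the direction field of the lines. Suppose that the matrix $(\partial a/\partial u)(0,u)$ is scalar for all $u$. As $m\ge2$, we then have $a(0,u)=\lambda u+\text{const}$ with $\lambda$ constant. So the lines are concurrent or parallel, and $f$ is constant or translation invariant. Both are excluded.

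We may therefore move the origin to a point where this matrix is not scalar and some $Q_0\in U$ is non-zero. After a linear change of coordinates, $a(z,0)=0$ and $(\partial a_2/\partial u_1)(0)=1$. Give $z,u_1,u_2$ the weights $2,10,12$, and give the other $u_l$ the weight $11$. The part of lowest weight of $\xi$ is then $\xi_0=\partial_z+u_1\partial_{u_2}$.

For $Q\in U$ we have $\xi(Q/Q_0)=0$, so $\xi_0$ kills the part of lowest weight of $Q$. These parts have degree $\le d$ and span a space of dimension $\dim U$. Finally,
\[ \ker\xi_0=\bC[u_1,\ u_2-zu_1,\ u_3,\dots,u_m], \]
and its elements of degree $\le d$ form a space of dimension at most $d^m/(2\,m!)+Cd^{m-1}$.
\end{proof}

\section{Proofs of Theorems \ref{t:gap} and \ref{t:cast}}\label{s:proofs}

We use here Theorem \ref{t:sesh}, which is proved independently in \S\S\ref{s:div}--\ref{s:hr}. Put $m=i+1$, so that $c=1/(4m+1)$.

\subsection{Varieties without covering curves of small degree}
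We recall \cite[Theorem 3.1]{EKL}. Let $H$ be nef, and suppose that $H^r\cdot V\ge(r\alpha)^r$ for every subvariety $V$ of dimension $r\ge1$ not contained in a fixed countable union of proper subvarieties. Then the Seshadri constant of $H$ is at least $\alpha$ at very general points.

Let $\dim X=m$ and $\delta=\delta_{m-1}(X)$. The subvarieties of positive dimension and degree $<\delta$ are swept out by curves of degree $<\delta$, so they lie in a proper closed subset. We may thus take $\alpha=\delta^{1/m}/m$, and Theorem \ref{t:sesh} gives
\begin{equation}\label{eq:large}
h^{m-1,0}(X)\le C\,d^m\,\delta^{-1/m}.
\end{equation}

\subsection{Proof of Theorem \ref{t:cast}}
Let $X_L=X\cap L$ be a general linear section of dimension $m$. Then $H^{i,0}(\tX)$ embeds into $H^{i,0}(\tX_L)$. Proposition \ref{p:curves}, applied to curves of degree $\delta_i(X_L)$, attaches to $L$ a cycle $D_L$ on $\tX$. There are only countably many homology classes. So on some Zariski dense set $\mathcal L$ of subspaces $L$, both $\delta:=\delta_i(X_L)$ and the class of $D_L$ are constant.

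If $\delta\ge d^{mc}$, then $h^{i,0}(X)\le Cd^{m-c}$ by (\ref{eq:large}). Assume now that $\delta<d^{mc}$. The space $U\subset H^{i,0}(\tX)$ of forms vanishing on $D_L$ is the same for all $L\in\mathcal L$. Its codimension is at most $C\delta^4d^{m-1}\le Cd^{m-c}$, so it remains to bound $\dim U$.

Let $\eta,\eta_0\in U$ be non-zero. They are proportional on $X_L$ for $L\in\mathcal L$. By density, they are proportional on every $(i+1)$-dimensional subspace of a general tangent space $T_xX$. So the rational function $\eta/\eta_0$ on the Grassmannian of $i$-planes in $T_xX$ is constant along the lines of that Grassmannian, hence constant. Thus the forms of $U$ are proportional on $X$, and their ratios define a rational map $\psi$ on $X$.

Since $\psi$ is constant along the covering curves of $X_L$, its rank is at most $i$. If the rank is $<i$, then $\dim U\le Cd^{m-1}$ by Proposition \ref{p:curves}(c).

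If the rank is $i$, the components $V$ of the closures of its general fibres have codimension $i$ and cover $X$. By Bertini's theorem, $V\cap L$ is an irreducible curve for general $V$ and $L$. For $L\in\mathcal L$ it must be one of our curves of degree $\delta$. Hence $\delta_i(X)\le\deg V=\delta$, and Proposition \ref{p:curves}(c) gives the required bound. Optimality was shown in Example \ref{ex}. \qed

\smallskip
Corollary \ref{c:delta} follows from Theorem \ref{t:cast} and Proposition \ref{p:defect}.

\subsection{Proof of Theorem \ref{t:gap}}
If $f=g(l_1,\dots,l_m)$, then $G$ is the product of the general fibre of $g$ with an affine space, and (a) holds. Assume that $f$ is not of this form. Restriction to a general affine subspace of dimension $m+1$ does not decrease $b_i$. By Lemma \ref{l:slice}, we may therefore assume that $n=m+1$ and that $f$ is invariant under no non-zero translation.

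If $G$ is reducible, then $f=g\circ f_1$, where $g$ is a polynomial in one variable of degree $e\ge2$. In this case $b_i(f)=e\,b_i(f_1)\le e(d/e)^m\le d^m/2$, which gives (b).

If $G$ is irreducible, then
\[ h^{i,0}(\overline G)\le d^m/(2\,m!)+Cd^{m-c}. \]
This follows from Theorem \ref{t:cast} when $\delta_i(\overline G)\ge2$, and from Proposition \ref{p:lines} when $\delta_i(\overline G)=1$. Proposition \ref{p:defect} now gives (b). \qed

\section{A divisor of high multiplicity along the diagonal}\label{s:div}

In the last two sections, $X=\{F=0\}\subset\bP^{m+1}$ is an irreducible hypersurface of degree $d\ge2$; the case $d=1$ of Theorem \ref{t:sesh} is trivial. The Seshadri constant of $H$ is at least $\varepsilon$ outside a countable union $\mathcal B$ of proper subvarieties. We may assume $\varepsilon\ge1$, since the degree of a curve bounds its multiplicities. We choose $\tX$ so that the ideal of the partial derivatives of $F$ becomes locally principal. We identify $R_k:=H^0(X,\cO(k))$ with the polynomial functions of degree $\le k$ on the affine part of $X$.

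\begin{proposition}\label{p:system}
There exist positive integers $j,k,h$ with
\begin{equation}\label{eq:jkh}
k\le Cj/\varepsilon,\qquad h\le Cjd,
\end{equation}
a proper closed subset $T\subset\tX$, and a linear system $\cS\subset R_k\otimes R_h$ on $\tX\times\tX$, with the following properties. Its members vanish to order $\ge j$ along the diagonal $\Delta$. Outside $\Delta\cup(T\times\tX)\cup(\tX\times T)$, it has no base points and defines an injective map.
\end{proposition}

\begin{proof}
Take general affine coordinates $(u_1,\dots,u_m,z)$, and let $X^\circ$ be the affine open set $\{F_z\neq0\}$ of $X$. The derivations $D_a=F_z\partial_{u_a}-F_{u_a}\partial_z$ span the tangent spaces of $X^\circ$ and map $R_k$ to $R_{k+d}$. Let $N_j=\binom{j+m-1}{m}$ be the colength of the $j$th power of the maximal ideal at a smooth point.

Let $k$ be large and put $j=\lfloor k\varepsilon/5\rfloor$. On the blow-up of $\tX$ at two distinct points $x,y\in X^\circ\setminus\mathcal B$, the class $H-\frac\varepsilon2(E_x+E_y)$ is nef. Kawamata--Viehweg vanishing for $K_{\tX}+(k-d)H$, together with (\ref{eq:adj}), shows that
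\begin{equation}\label{eq:jets}
R_k\longrightarrow\cO_x/\mathfrak m_x^{2j}\oplus\cO_y/\mathfrak m_y^{2j}\quad\text{is surjective.}
\end{equation}

Fix an integer $A$, depending only on $m$, with $2^m(1+1/A)^m<2^m+1$. Put $h=A(k+2jd)$. Let $\cS_0\subset R_k\otimes R_h$ consist of the $\sigma(x,y)$ such that $(D_x^\alpha\sigma)(y,y)=0$ for all $|\alpha|<2j$. These $\sigma$ vanish to order $2j$ along $\Delta$, and
\[ \dim\cS_0\ge\dim R_k\cdot\dim R_h-N_{2j}\dim R_{k+h+2jd}. \]
For general $y$, let $\rho$ be the dimension of $L_y:=\{\sigma(\cdot,y)\mid\sigma\in\cS_0\}\subset R_k$. A suitable projection $R_k\to\bC^\rho$ embeds $\cS_0$ into $\bC^\rho\otimes R_h$. Since $\dim R_a\sim d\,a^m/m!$, we get for large $k$:
\begin{equation}\label{eq:codim}
\operatorname{codim}L_y\le N_{2j}\,\frac{\dim R_{k+h+2jd}}{\dim R_h}<N_{2j}+N_j .
\end{equation}

Let $\cS_1\subset R_k\otimes R_{h+jd}$ be spanned by the derivatives $D_y^\alpha\sigma$, for $\sigma\in\cS_0$ and $|\alpha|<j$. Its members vanish to order $\ge j$ along $\Delta$.

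Suppose that its base locus in $X^\circ\times X^\circ$ has a component $\Sigma\ne\Delta$ which dominates both factors. Let $(x,y)$ be a very general point of $\Sigma$. The first projection of $\Sigma$ is a submersion there, so the $y$-directions span the normal space of $\Sigma$. Hence every $\sigma\in\cS_0$ vanishes to order $\ge j$ along $\Sigma$ near $(x,y)$. All the elements of $L_y$ then lie in $\mathfrak m_x^j$ and in $\mathfrak m_y^{2j}$, which contradicts (\ref{eq:jets}) and (\ref{eq:codim}).

So the base locus of $\cS_1$ lies in $\Delta\cup(T\times\tX)\cup(\tX\times T)$ for some proper closed set $T\supset\tX\setminus X^\circ$. To obtain $\cS$, we multiply $\cS_1$ by $R_1\otimes R_1$ and rename the two degrees.
\end{proof}

Let $Y\subset\tX$ be a general member of $|H|$. It is smooth and irreducible of dimension $s$, and $Y\not\subset T$. Let $p,q$ be the projections of $\tX\times Y$, let $H_1=p^*H$ and $H_2=q^*H$, and let $\Delta_Y\subset\tX\times Y$ be the graph of the inclusion. Put
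\[ \Omega:=(\tX\setminus(T\cup Y))\times(Y\setminus T). \]
A general $\sigma\in\cS$ cuts out a smooth irreducible hypersurface $Z^\circ\subset\Omega$, of dimension $2s$. Let $Z$ be its closure in $\tX\times Y$.

The other components of the divisor of $\sigma$ on $\tX\times Y$ are fixed. They therefore lie in $T\times Y$ or in $\tX\times(T\cap Y)$, and do not contain $\Delta_Y$. So $Z$ has multiplicity $\mu\ge j$ along $\Delta_Y$, and
\begin{equation}\label{eq:classZ}
[Z]=p^*(kH-D')+q^*D'',\qquad D'\text{ effective.}
\end{equation}
Let $\tZ\to Z$ be a smooth projective compactification of $Z^\circ$ with simple normal crossing boundary. We keep the same names for classes pulled back to $\tZ$.

\subsection*{The transcendental tensor}
Put $\bT=\bT^s(X)$ and $r=\dim\bT$. By minimality, a morphism of Hodge structures from $\bT$ is zero as soon as it kills the holomorphic forms. For reasons of type, this gives the following for every $\eta\in\bT$, every morphism $\psi:M\to\tX$ from a projective manifold, and all divisors $D,D_1$ on $\tX$:
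\begin{enumerate}
\item[(T1)] $\psi^*\eta=0$ if $\dim\psi(M)<s$;
\item[(T2)] $\psi^*(\eta D)=0$ if $\dim\psi(M)\le s$, and $\eta DD_1=0$ on $\tX$;
\item[(T3)] if $\dim M=s$, then $\psi^*\eta$ is killed by every divisor class of $M$, so it is primitive.
\end{enumerate}

By semisimplicity, every non-zero Hodge substructure of $\bT$ has a non-zero $(s,0)$-part. Hence $\bT\to H^s(Y)$ is injective. By (T3) and the Hodge--Riemann relations on $Y$, the space $\bT_\bC$ has a basis $\eta_1,\dots,\eta_r$ of pure types $(p_a,q_a)$ such that
\[ \kappa_a\int_Y\eta_a\bar\eta_{b}=\delta_{ab},\qquad \kappa_a:=(\sqrt{-1})^{p_a-q_a}(-1)^{s(s-1)/2}. \]
Define
\[ t:=\sum_a\kappa_a\;p^*\eta_a\cdot q^*\bar\eta_a\ \in H^{s,s}(\tX\times Y). \]
This is the tensor dual to the intersection form of $Y$ on $\bT$, so it is a rational class. It satisfies $\int_{\Delta_Y}t=r$.

\begin{lemma}\label{l:t}
On $\tZ$, the class $t$ is killed by every divisor class pulled back from $\tX$ or from $Y$. Moreover $(-1)^s\int_{\tZ}t^2\le kr$.
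\end{lemma}

\begin{proof}
For divisors on $Y$ this is (T3). Let $D$ be a divisor on $\tX$ and let $\beta\in H^{2s-2}(\tZ)$. Since $\cS$ defines an injective morphism on the manifold $\Omega$, the Lefschetz theorem \cite[II.1.2]{GM} shows that $H^{2s-2}(\Omega)\to H^{2s-2}(Z^\circ)$ is an isomorphism. Passing to the parts of lowest weight \cite{De}, we may write $\beta=\beta_0+\beta_1$. Here $\beta_0$ comes from $\tX\times Y$, and $\beta_1$ is a sum of Gysin images from the components $M$ of $\tZ\setminus Z^\circ$.

Each such $M$ fails to dominate $\tX$ or $Y$. So $t\cdot p^*D$ restricts to zero on $M$, by (T2) or (T1), and $\int_{\tZ}t\cdot p^*D\cdot\beta_1=0$. Next, $t\cdot p^*D\cdot[Z]=0$ on $\tX\times Y$ by (\ref{eq:classZ}), (T2) and (T3). So the pairing with $\beta_0$ vanishes too. By Poincar\'e duality, $t\cdot p^*D=0$ on $\tZ$.

Using $t=\bar t$ and $\bar\kappa_a=(-1)^s\kappa_a$, one finds
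\[ (-1)^s\int_{\tX\times Y}t^2\cdot p^*D=\sum_a\kappa_a\int_{\tX}\eta_a\bar\eta_a D. \]
The right side equals $r$ for $D=H$. It is $\ge0$ for a prime divisor $D$, by (T3) and the Hodge--Riemann relations on a resolution of $D$. The second claim now follows from (\ref{eq:classZ}).
\end{proof}

\section{The Hodge--Riemann inequality on the divisor}\label{s:hr}

After $\Delta_Y$ is blown up, the class $t$ is no longer primitive. We correct it by an exceptional class, and show that the corrected class has a square of the wrong sign if $r$ is too large. We first choose the exceptional divisor so that its intersection numbers can be bounded whatever the singularities of $X$.

Let $I$ be the ideal sheaf on $X\times Y$ generated by the forms $x_ay_b-x_by_a$. Let $J=J(y)$ be a partial derivative of the homogeneous equation $F$ which is not identically zero on $Y$. Let $W\to X\times Y$ be the blow-up of the product of $I$ and $I+(J)$. These two ideals define Cartier divisors $E\ge E'$ on $W$. We put
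\[ \Gamma:=E-E',\qquad P:=H_1+H_2-E,\qquad N:=H_1+(d-1)H_2-E'. \]
The classes $P$ and $N$ are base point free, and $\Gamma=N-P-(d-2)H_2$.

We choose $\tZ$ so that it maps to $W$. The class $P$ is given by the map sending $(x,y)$ to the line through $x$ and $y$. This map is generically finite on $X\times Y$ since $d\ge2$, and hence on $\tZ$.

\begin{lemma}\label{l:numbers}
On $\tZ$ one has
\[ \Gamma H_1=\Gamma N=\Gamma H_2,\qquad \Gamma^2=-\Gamma\,(P+(d-3)H_2). \]
The numbers $e_l:=\int_{\tZ}\Gamma P^{2s-1-l}H_2^l$ satisfy
\[ e_s=\mu d,\qquad e_l=0\ \ (l>s),\qquad 0\le e_l\le C\mu\,d^{\,s+1-l}\ \ (l<s). \]
\end{lemma}

\begin{proof}
On the support of $\Gamma$, the points $x$ and $y$ coincide in $\bP^{m+1}$. Near this support, the ideal $I+(J)$ is generated by $J$, so $E'$ is the divisor of $J$. The first identities follow, and they already hold on $W$.

On the chart of the blow-up of $I+(J)$ where $J$ generates this ideal, we have $x=y+J(y)w$ in affine coordinates. Let $g$ be a local generator on $Y$ of the ideal of the partial derivatives $F_a$ of $F$. The chart lies in the hypersurface
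\[ \frac{F(y+Jw)}{Jg}=\sum_a\frac{F_a(y)}{g}\,w_a+\frac Jg\,O(|w|^2)=0 . \]
This hypersurface is smooth over $Y$ along the section $w=0$, so it agrees with the chart near that section. There $W$ is the blow-up of the section, with exceptional divisor $\Gamma$. Hence $W$ is smooth along $\Gamma$, and $\Gamma$ is a $\bP^s$-bundle over $Y$, on whose fibres $P$ has degree one.

Put $a_l=\int_\Gamma P^{2s-l}H_2^l$, computed on $W$. Then $a_s=d$ and $a_{s+1}=0$. As $\Gamma\le E$ and the classes $P,H_1,H_2$ are nef, we also have $a_l\le(H_1+H_2)^{2s+1}\le Cd^2$.

Near $\Gamma$, the divisor of $\sigma$ on $W$ is the sum of $\mu\Gamma$, of the image of $\tZ$, and of an effective divisor which meets $\Gamma$ only over $T\cap Y$. Therefore
\[ e_l\le\big(k+h+\mu(d-3)\big)a_{l+1}+\mu a_l , \]
with equality for $l=s$. We conclude by (\ref{eq:jkh}), since $j\le\mu$ and $\varepsilon\ge1$.
\end{proof}

The next lemma bounds the failure of the Hodge--Riemann inequality for a class which is nearly primitive. Norms are $L^2$-norms, and the norm of a class is that of its harmonic representative.

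\begin{lemma}\label{l:hr}
Let $(M,\omega)$ be a connected compact K\"ahler manifold of dimension $2s$. Let $P$ be a base point free system defining a generically finite map, with Fubini--Study form $\omega_P\le\omega$. Let $\theta$ be a closed real $(1,1)$-form with $-\omega\le\theta\le\omega$. Suppose that a real class $u$ of type $(s,s)$ satisfies $u\omega=\gamma\,\theta P^s+[\chi]$, with $\gamma\in\mathbb R$ and $\chi$ a closed form. Then
\[ (-1)^s\int_Mu^2\ge-C\gamma^2\,\Theta-C\|\chi\|^2,\quad\text{where}\quad
\Theta:=\Big|\int_M\theta^2P^s\omega^{s-2}\Big|+\Big|\int_M\theta P^s\omega^{s-1}\Big|. \]
The first term of $\Theta$ is omitted if $s=1$, and $C$ depends only on $s$.
\end{lemma}

\begin{proof}
Write $u=u_0+\omega u_1$ with $u_0$ primitive. Then $\int u^2=\int u_0^2+\int u\omega u_1$, and $(-1)^s\int u_0^2\ge0$. The pointwise Lefschetz isomorphism gives $\|u_1\|\le C\|\omega^2u_1\|=C\|u\omega\|$. Hence $(-1)^s\int u^2\ge-C\|u\omega\|^2$. It remains to prove that $\|\theta P^s\|^2\le C\Theta$.

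Let $\beta$ be a harmonic $(2s-2)$-form of norm $1$. The intersection $S$ of $s$ general members of $P$ is smooth and connected, of dimension $s$. By Crofton's formula, the average of $\int_S|\beta|^2\omega^s$ over all such $S$ is
\[ \int_M|\beta|^2\,\omega_P^s\wedge\omega^s\le C. \]
So we can choose $S$ with $\|\beta_{|S}\|\le C$.

By the Hodge index theorem on $S$, the squared norm of the class of $\theta_{|S}$ is at most
\[ C\Big(\Big|\int_S\theta^2\omega^{s-2}\Big|+\Big(\int_S\theta\omega^{s-1}\Big)^2\Big/\int_S\omega^s\Big). \]
This is at most $C\Theta$, because $|\int_S\theta\omega^{s-1}|\le\int_S\omega^s$. Thus $|\int_M\theta P^s\beta|^2=|\int_S\theta\beta|^2\le C\Theta$ for every $\beta$, which proves the claim.
\end{proof}

\subsection*{Proof of Theorem \ref{t:sesh}}
We may assume $r>0$. All classes are taken on $\tZ$.

A component of $E$ which dominates $Y$ lies over $\Delta_Y$, and $t=\frac rdH_2^s$ on $\Delta_Y$. On the other components of $E$, which include those of $E'$, both $t$ and $H_2^s$ vanish, by (T1). Together with Lemma \ref{l:t}, this gives
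\begin{equation}\label{eq:tP}
t\,\Gamma=\frac rd\,H_2^s\,\Gamma,\qquad tP=-\frac rd\,H_2^s\,\Gamma,\qquad tN=tH_2=0 .
\end{equation}

Let $b=\lambda d$, where the integer $\lambda\ge1$ will be chosen to depend only on $m$. Define
\[ \omega_0:=P+N+(b-1)H_2,\qquad v:=\sum_{l=0}^{s-1}(-bH_2)^lP^{s-1-l}, \]
\[ \gamma:=-\frac{r}{d\,(-b)^s},\qquad u:=t+\gamma\,\Gamma v . \]
We have $\Gamma\omega_0=\Gamma(P+bH_2)$ by Lemma \ref{l:numbers}, and $(P+bH_2)v=P^s-(-bH_2)^s$. So (\ref{eq:tP}) yields
\begin{equation}\label{eq:uomega}
u\,\omega_0=\gamma\,\Gamma P^s .
\end{equation}

The class $\omega_0$ is only nef, so we perturb it before applying Lemma \ref{l:hr}. Represent $P$, $N$ and $H_2$ by their Fubini--Study forms. This turns $\omega_0$ and $v$ into forms, and $\omega_0$ is positive on a dense open set. It also represents $\Gamma=N-P-(d-2)H_2$ by a form $\theta$ with $-\omega_0\le\theta\le\omega_0$.

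Let $\alpha$ be the pull-back of a product K\"ahler form on $\tX\times Y$ with integral class, and let $\alpha'$ be a K\"ahler form on $\tZ$. Let $\tau$ be the pull-back of a form representing $t$ on $\tX\times Y$. Put $\omega=\omega_0+a\alpha+a'\alpha'$, where $0<a,a'\le1$. Since $t\alpha=0$ by Lemma \ref{l:t}, equation (\ref{eq:uomega}) gives $u\omega=\gamma\,\theta P^s+[\chi]$, where
\[ \chi=\gamma\,\theta\wedge v\wedge(a\alpha+a'\alpha')+\tau\wedge a'\alpha'. \]

The pointwise $\omega$-norms of $\theta$, $v$, $a\alpha$ and $a'\alpha'$ are bounded independently of $a$ and $a'$. Those of $a\alpha$ and $a'\alpha'$ tend to zero almost everywhere with $a$ and $a'$, respectively. For fixed $a$, the pointwise norm of $\tau$ is bounded independently of $a'$, because $\omega\ge a\alpha$. All the volume forms are bounded by the one for $a=a'=1$. By dominated convergence, $\|\chi\|\to0$ when first $a'\to0$ and then $a\to0$. Lemma \ref{l:hr} therefore gives
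\begin{equation}\label{eq:lower}
(-1)^s\int u^2\ge-C\gamma^2\Big(\Big|\int\Gamma^2P^s\omega_0^{s-2}\Big|+\Big|\int\Gamma P^s\omega_0^{s-1}\Big|\Big).
\end{equation}

We now evaluate both sides. By Lemma \ref{l:numbers}, the number $\int\Gamma P^{2s-1-l}(bH_2)^l$ equals $\mu db^s$ for $l=s$, and it is at most $C\mu db^s/\lambda$ for $l\neq s$. Put
\[ K:=\gamma^2\mu d\,b^s=\frac{r^2\mu}{d\,b^s}. \]
Only terms with $l<s$ occur on the right of (\ref{eq:lower}). Hence
\begin{equation}\label{eq:lower2}
(-1)^s\int u^2\ge-CK/\lambda .
\end{equation}

On the other hand, (\ref{eq:tP}) gives $\int t\,\Gamma v=r\mu$, so that
\[ (-1)^s\,2\gamma\int t\,\Gamma v=-2K. \]
The coefficient of $P^{s-1}(-bH_2)^s$ in $Pv^2$ is $s-1$, and $|d-3|\le b/\lambda$. So the formula for $\Gamma^2$ in Lemma \ref{l:numbers} gives
\[ (-1)^s\gamma^2\int\Gamma^2v^2\le-(s-1)K+CK/\lambda . \]
Adding these to the bound for $t^2$ in Lemma \ref{l:t}, we get
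\begin{equation}\label{eq:upper}
(-1)^s\int u^2\le kr-(s+1)K+CK/\lambda .
\end{equation}

If $\lambda$ is large enough in terms of $m$, then (\ref{eq:lower2}) and (\ref{eq:upper}) imply $K\le kr$. By (\ref{eq:jkh}) and $\mu\ge j$, this means that
\[ r\le\frac k\mu\,d\,b^s\le\frac kj\,\lambda^sd^m\le C\,\frac{d^m}{\varepsilon}. \]
\qed

\end{document}
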